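\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\clip}{clip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Truthful equilibrium selection in Lipschitz games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Games with a small Lipschitz constant have pure approximate equilibria. We ask whether players who privately know their payoffs can be led to such an equilibrium without being given a reason to lie, and we determine the Lipschitz constant at which this becomes impossible. For games with $n$ players the threshold is $1/n$, below which the players hardly interact at all. For anonymous games with $m$ strategies, $13\le m\le n$, it is $1/(m\log(2en/m))$. The impossibility holds already for Bayesian incentive compatibility, and hence for every form of pre-play communication. The proof hides a fixed point in the types of the players.
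\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

An individual who is one among many has little power over the outcome, and should therefore have little to gain from concealing what she knows. This principle is central to the theory of large markets \cite{Rob-Pos,Aze-Bud}, and it has a counterpart in the theory of large games. Kalai \cite{Kal} proved that the Bayesian equilibria of large anonymous games with independent types are \emph{hindsight stable}: with high probability, the strategies that are played form a pure approximate equilibrium of the realized complete information game. Deb and Kalai \cite{Deb-Kal} removed the anonymity assumption. Azrieli and Shmaya \cite{Azr-Shm} measured the power of an individual by the \emph{Lipschitz constant} $\delta$ of the game, the most by which one player can change the payoff of another. With $n$ players and a fixed number of strategies, they showed that pure approximate equilibria exist if $\delta=o(1/\sqrt{n\log n})$, and that $\delta=o(1)$ is enough if the game is anonymous.

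When types are correlated, or when there is no prior at all, the realized game still has these equilibria, but the players must pool their information in order to find one. Suppose that they report their types to a mediator, who computes an equilibrium and recommends it. A player has little impact on the payoffs of the others, but she may have a large impact on \emph{which} equilibrium is computed. Can the mediator always select the equilibrium so that lying does not pay?

This paper shows that it cannot, and determines how small the players must be for such a selection to exist. If $\delta=o(1/n)$ the problem is trivial, because a player's payoff is almost independent of everything her opponents do (Proposition~\ref{sure}). We prove that the trivial bound is the best possible. There are games with two strategies per player and $\delta=1/n$ in which every mediator either gives some player a gain from lying that is bounded away from zero, or fails with probability close to one to recommend an approximate equilibrium (Theorem~\ref{no}). This is so even if there is a common prior, the mediator knows it, and the recommendations can be enforced. Consequently no equilibrium of any pre-play communication protocol is hindsight stable in these games.

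The picture is very different under anonymity, and here too we find the exact order of the threshold. With a fixed number $m\ge13$ of strategies, a truthful selection always exists if and only if $\delta=o(1/\log n)$. When $m$ grows with $n$, the quantity $\log n$ is replaced by $m\log(2en/m)$, which is essentially the logarithm of the number of possible distributions of play (Theorems~\ref{yes-anonymous} and~\ref{no-anonymous}). Thus small impact is by itself enough for the existence of pure equilibria, but not for the incentive properties of large games. Those require that the aggregate to which the players react can be described by $o(1/\delta)$ bits.

The selection problem was introduced by Kearns, Pai, Roth and Ullman \cite{KPRU}; see also \cite{KPRRU}. They treat general Lipschitz games, but their mediator recommends a correlated equilibrium and must be able to verify types. Truthful mediators that recommend Nash equilibria were constructed by Rogers and Roth \cite{Rog-Rot} for congestion games, and by Cummings, Kearns, Roth and Wu \cite{CKRW} for aggregative games, which include anonymous games. The theorem of \cite{CKRW} for multi-dimensional aggregates needs $\delta$ to be of smaller order than $1/\sqrt n$; one-dimensional aggregates are treated there separately. All these constructions use differential privacy. Cummings et al.\ single out the extension to every large game as the most interesting open question in this line of work, and they suggest that tools other than privacy, perhaps deterministic ones, might be used. For mediators whose recommendations form a Nash equilibrium, which is the goal as they state it, Theorem~\ref{no} gives a negative answer whatever the tools. We do not study mediators that settle for correlated play.

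In our examples an equilibrium marks a place where a long hidden route appears to stop. Each piece of the route is known to most of the players, but the route is so long that some pieces are known to nobody. Its true end is then indistinguishable from these gaps, so a successful mediator must select a place about which unusually many players claim to be ignorant. A player can exploit this by pretending to know less than she does, and we choose the prior so that the pretence cannot be detected. The encoding of a path by a fixed point problem goes back to Hirsch, Papadimitriou and Vavasis \cite{HPV}. We use a variant modelled on the maps of Lin and Sternfeld \cite{Lin-Ste}, with a routing through rows and columns in the spirit of Chen and Deng \cite{Che-Den} and with error correcting codes as in Rubinstein \cite{Rub}. The principle that a good selection must be correlated with individual data is familiar from lower bounds for differential privacy \cite{BUV,Ste-Ull}.

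Section~\ref{sec-setup} gives the definitions and states the theorems. Sections~\ref{sec-proof-yes} and~\ref{sec-proof-no} prove the two theorems on anonymous games. In Section~\ref{sec-two} we deduce the theorem on general games, and in Section~\ref{sec-communication} we turn to communication. Appendix~\ref{sec-map} constructs the map whose fixed point is hidden.

\section{Main results}\label{sec-setup}

A \emph{game} $G$ with $n$ players consists of finite sets $T_i$ of types, finite sets $A_i$ of strategies, and payoff functions $f_i:T_i\times A\to[0,1]$, where $A=\prod_iA_i$. Each type profile $t\in T=\prod_iT_i$ determines a normal-form game $G(t)$. An \emph{$\ep$-equilibrium} of $G(t)$ is a pure profile from which no player can gain more than $\ep$ by deviating.

The \emph{Lipschitz constant} of $G$ is the maximum of $|f_i(t_i,a)-f_i(t_i,a')|$ over all $i$, all $t_i$, and all profiles $a,a'$ that differ only in the strategy of one player $j\ne i$. Following \cite{Azr-Shm}, we write $L(n,m,\delta)$ for the class of $n$-player games in which no player has more than $m$ strategies and the Lipschitz constant is at most $\delta$. There is no restriction on the number of types. A game is \emph{anonymous} if the strategy sets coincide and $f_i$ depends on $a_{-i}$ only through the number of opponents who use each strategy.

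A \emph{mediator} is a map $\mu:T\to\Delta(A)$. The players report types $t$, the mediator draws $a$ from $\mu(t)$, and it recommends $a_i$ to player $i$ in private.

\begin{definition}\label{def-nash}
A mediator $\mu$ is an \emph{$\ep$-Nash mediator} if the following hold for every $t\in T$.
\begin{enumerate}
\item A profile drawn from $\mu(t)$ is an $\ep$-equilibrium of $G(t)$ with probability at least $1-\ep$.
\item For every player $i$, report $t_i'\in T_i$ and function $\psi:A_i\to A_i$,
\[\bbe_{a\sim\mu(t_i',t_{-i})}\,f_i\bigl(t_i,\psi(a_i),a_{-i}\bigr)\le\bbe_{a\sim\mu(t)}\,f_i(t_i,a)+\ep.\]
\end{enumerate}
\end{definition}

The second condition says that reporting truthfully and then obeying is an ex-post $\ep$-equilibrium. No prior is involved. When the Lipschitz constant is very small, the two conditions are met by a mediator that ignores the interaction altogether.

\begin{proposition}\label{sure}
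Every game in $L(n,m,\ep/2n)$ has an $\ep$-Nash mediator.
\end{proposition}
\begin{proof}
Fix $\bar a\in A$, and recommend to each player a best response of her reported type to $\bar a_{-i}$. Replacing $\bar a_{-i}$ by any other profile changes each of her payoffs by less than $\ep/2$. Hence the recommendation for her true type is an $\ep$-best response to every profile. Her report has no effect on the recommendations to the others, and both conditions follow.
\end{proof}

For the negative results we ask much less of the mediator. We fix a prior, we evaluate deviations ex ante, and we do not allow the players to disobey.

\begin{definition}\label{def-truthful}
Let $P\in\Delta(T)$ be a prior. A mediator $\mu$ is \emph{$\ep$-truthful} if for every player $i$ and every $\sigma:T_i\to\Delta(T_i)$,
\[\bbe f_i(t_i,a')\le\bbe f_i(t_i,a)+\ep,\]
where $t\sim P$, $t_i'\sim\sigma(t_i)$, $a\sim\mu(t)$ and $a'\sim\mu(t_i',t_{-i})$. The pair $(G,P)$ is \emph{$(\ep,\rho)$-manipulable} if, for every $\ep$-truthful mediator $\mu$, the probability that $a$ is an $\ep$-equilibrium of $G(t)$ is less than $\rho$.
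\end{definition}

An $\ep$-Nash mediator is $\ep$-truthful for every prior. So if $(G,P)$ is $(\ep,\rho)$-manipulable and $\ep+\rho\le1$, then $G$ has no $\ep$-Nash mediator.

\begin{theorem}\label{no}
For every $\rho>0$ there is $\ep>0$ such that, for all sufficiently large $n$, some game in $L(n,2,1/n)$ is $(\ep,\rho)$-manipulable under a suitable prior.
\end{theorem}

Multiplying the payoffs by a constant $\theta\le1$ multiplies both the Lipschitz constant and $\ep$ by $\theta$. Together with Proposition~\ref{sure}, this gives the threshold for general games.

\begin{corollary}
Fix $m\ge2$ and a sequence $\delta(n)>0$. Then $\delta(n)=o(1/n)$ if and only if, for every $\ep>0$ and all sufficiently large $n$, every game in $L(n,m,\delta(n))$ has an $\ep$-Nash mediator.
\end{corollary}

For anonymous games the role of $n$ is taken by
\[\Lambda(n,m)=m\log(2en/m),\qquad 1\le m\le n.\]
Logarithms are natural unless a base is indicated. Note that $\Lambda(n,m)\ge\max\{m,\log n\}$.

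\begin{theorem}\label{yes-anonymous}
Let $0<\ep\le1$ and $m\le n$. Every anonymous game in $L(n,m,\delta)$ with
\[\delta=\frac{\ep^2}{40\bigl(\Lambda(n,m)+\log(8/\ep)\bigr)}\]
has an $\ep$-Nash mediator.
\end{theorem}

\begin{theorem}\label{no-anonymous}
For every $\rho>0$ there is $\ep>0$ such that, for all sufficiently large $n$ and all $13\le m\le n$, some anonymous game in $L(n,m,1/\Lambda(n,m))$ is $(\ep,\rho)$-manipulable under a suitable prior. Moreover, each player in this game has two strategies, independent of her type, one of which strictly dominates all her remaining strategies.
\end{theorem}

\begin{corollary}
Let $13\le m(n)\le n$ and $\delta(n)>0$. Then $\delta(n)=o(1/\Lambda(n,m(n)))$ if and only if, for every $\ep>0$ and all sufficiently large $n$, every anonymous game in $L(n,m(n),\delta(n))$ has an $\ep$-Nash mediator. For fixed $m\ge13$ the condition is $\delta(n)=o(1/\log n)$.
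\end{corollary}

\begin{remark}\label{rem-exist}
The obstacle in Theorems~\ref{no} and~\ref{no-anonymous} is incentives alone. Azrieli and Shmaya \cite{Azr-Shm} prove that a complete information game in $L(n,m,\delta)$ has a pure $\delta\sqrt{8n\log(2mn)}$-equilibrium, and that it has a pure $2m\delta$-equilibrium if it is anonymous. For $\delta=1/\Lambda(n,m)$, the first error tends to zero when $m\ge n^{2/3}$, and the second does when $m\le n^{2/3}$. So for large $n$, a mediator who knew the types could always recommend an $\ep$-equilibrium.
\end{remark}

\section{Proof of Theorem~\ref{yes-anonymous}}\label{sec-proof-yes}

As in \cite{CKRW}, the mediator first announces to itself a distribution of play, chosen by a noisy rule, and then assigns strategies that nearly produce it. We use the exponential mechanism of McSherry and Talwar \cite{McS-Tal} for the first step. The second step is deterministic, which avoids the error of order $\delta\sqrt n$ caused by independent rounding.

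Let $S$ be the common strategy set. For a profile of all the players, or of the opponents of one player, let $d(\cdot)\in\bbr^S$ count the players who use each strategy. Write $f_i(t_i,a)=F_i(t_i,a_i,d(a_{-i}))$. The function $F_i(t_i,b,\cdot)$ is $\delta/2$-Lipschitz in the $L_1$ norm. Extend it to $\bbr^S$ with the same constant and with values in $[0,1]$. For all $a\in A$, $b\in S$ and $x\in\bbr^S$,
\begin{equation}\label{close}
|f_i(t_i,b,a_{-i})-F_i(t_i,b,x)|\le\tfrac\delta2\bigl(\|d(a)-x\|_1+1\bigr).
\end{equation}
Let $X=\{d(a):a\in A\}$ and $\Lambda=\Lambda(n,m)$. Then $|X|\le\binom{2n}{m}\le e^\Lambda$.

Put $\beta=(2m+1)\delta$ and $M_i(t_i,x)=\max_bF_i(t_i,b,x)$. For $x\in X$ define
\[D(t,x)=\min\bigl\{\|d(a)-x\|_1\ :\ F_i(t_i,a_i,x)\ge M_i(t_i,x)-\beta\text{ for every }i\bigr\}.\]
A change in one player's type changes $D(t,x)$ by at most $2$, since only her strategy needs to be replaced. By the theorem on anonymous games quoted in Remark~\ref{rem-exist}, $G(t)$ has a $2m\delta$-equilibrium $a^\ast$, and \eqref{close} shows that $D(t,d(a^\ast))=0$.

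Let $\kappa=\ep/16$. Given reports $t$, the mediator draws $x\in X$ with probability proportional to $e^{-\kappa D(t,x)}$ and recommends a profile $a$ that attains $D(t,x)$. Call the draw \emph{good} if $D(t,x)\le D_0$, where $D_0=(\Lambda+\log(8/\ep))/\kappa$. The weights sum to at least $1$, so the draw fails to be good with probability at most $|X|e^{-\kappa D_0}\le\ep/8$. On a good draw the right side of \eqref{close} is at most $\gamma=\delta(D_0+1)/2$. Since $2m+2\le4\Lambda$, the choice of $\delta$ gives
\[\beta+2\gamma=\delta(2m+2+D_0)\le\ep/2.\]
On a good draw $a$ is a $(\beta+2\gamma)$-equilibrium of $G(t)$, which proves the first condition of Definition~\ref{def-nash}.

For the second condition, let $\bbe$ and $\bbe'$ denote expectations under the reports $t$ and $(t_i',t_{-i})$. By \eqref{close},
\begin{align*}
\bbe f_i(t_i,a)&\ge\bbe M_i(t_i,x)-\beta-\gamma-\ep/8,\\
\bbe' f_i(t_i,\psi(a_i),a_{-i})&\le\bbe' M_i(t_i,x)+\gamma+\ep/8.
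\end{align*}
The probabilities of each $x$ under the two reports differ by a factor of at most $e^{4\kappa}$. Hence the two distributions are within $4\kappa$ in total variation, and $\bbe'M_i-\bbe M_i\le\ep/4$. The gain from the deviation is at most $\ep/4+\ep/2+\ep/4=\ep$. \qed

\section{Proof of Theorem~\ref{no-anonymous}}\label{sec-proof-no}

We may assume $\rho\le1$. Let $\Lambda=\Lambda(n,m)$, $K=\lceil800/\rho\rceil$, and
\[q=\min\Bigl\{\Bigl\lfloor\frac{m-11}2\Bigr\rfloor,\Bigl\lfloor\frac n3\Bigr\rfloor\Bigr\},\quad r=\Bigl\lfloor\frac n{3q}\Bigr\rfloor,\quad s=\Bigl\lfloor\frac{q\log_2(r+1)}{100K}\Bigr\rfloor,\quad N=2^{9Ks}.\]
We have $q\ge m/14$ and $r+1\ge\max\{2,2n/3m\}$. Thus $(r+1)^5\ge2en/m$ and $q\log_2(r+1)\ge\Lambda/70$. It follows that for large $n$
\begin{equation}\label{sizes}
2q+11\le m,\qquad 2qr+10s\le n,\qquad s\ge\Lambda/(15000K).
\end{equation}
In particular $s\to\infty$ with $n$, uniformly in $m$, and we assume throughout that $s$ is large.

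\medskip\noindent\emph{The route.}
Consider the directed graph on $V=\bbz_N\times\bbz_N\times\{\row,\col\}$ with two kinds of edges. The \emph{steps} are
\[(x,y,\row)\to(x,y+1,\row),\qquad(x,y,\col)\to(x+1,y,\col),\]
and the \emph{turns} change the third coordinate and keep the other two. Each vertex meets four edges: an outgoing step, an outgoing turn, an incoming step and an incoming turn. We call these four roles \emph{slots}. Since $N$ is even the graph is bipartite, with classes $V_0,V_1$ of size $N^2$.

A \emph{link} is an ordered pair $(u,u')$ of distinct elements of $\bbz_N$. Its \emph{path} starts at $(u,u,\col)$, turns, takes steps until it reaches $(u,u',\row)$, turns again, and takes steps until it reaches $(u',u',\col)$. An \emph{ordering} is a list $\pi=(u_1,\dots,u_N)$ of the elements of $\bbz_N$ with $u_1=0$. Its links are the $N-1$ pairs $(u_j,u_{j+1})$, and its \emph{route} is the concatenation of their paths. The route leads from the \emph{origin} $o=(0,0,\col)$ to the \emph{end} $(u_N,u_N,\col)$. Each row is used by at most one link, and so is each column. Hence the route visits no vertex twice, and each of its edges belongs to exactly one link of $\pi$.

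A \emph{state} is a vector $z\in[0,1]^V$ with at most one nonzero coordinate in each class. The vertices with $z_v>0$ are \emph{active}, and we write $|z|_p=\max_{v\in V_p}z_v$. An \emph{array} is a family $\xi=(\xi_{v\kappa})$ of numbers in $[0,1]$ indexed by vertices $v$ and slots $\kappa$. For a state $z$ and an ordering $\pi$, the array $z^\pi$ is given by $z^\pi_{v\kappa}=z_v$ if the edge in slot $\kappa$ at $v$ is on the route, and $z^\pi_{v\kappa}=0$ otherwise. All vectors and arrays carry the supremum norm $\|\cdot\|$.

The next lemma provides a single map which, given local information about the route, has approximate fixed points only at its end. It is proved in Appendix~\ref{sec-map}.

\begin{lemma}\label{lem-map}
There are absolute constants $c_0,C_0>0$ and a $C_0$-Lipschitz map $\Phi$ that assigns a state to each pair of a vector in $[0,1]^V$ and an array, such that
\[\|z-\Phi(z,z^\pi)\|\ge c_0\]
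for every ordering $\pi$ and every state $z$ in which the end of the route is not active.
\end{lemma}

Fix the absolute constant $\eta=\min\{c_0/3C_0,\,1/2\}$.

\medskip\noindent\emph{The game.}
We give each vertex a name $c(v)\in\{0,\dots,r\}^q$ so that distinct vertices in the same class have names at $L_1$ distance greater than $s$. To see that this is possible, note that $\sum_{x\in\bbz^q}5^{-\|x\|_1}=(3/2)^q$, so a ball of radius $s$ contains at most $5^s(3/2)^q$ integer points. A greedy choice therefore yields at least
\[\frac{(r+1)^q}{5^s(3/2)^q}\ge\frac{(r+1)^{q/3}}{5^s}\ge2^{33Ks-3s}\ge N^2\]
names.

For each class $p\in\{0,1\}$ we form the following groups of players:
\begin{itemize}
\item $q$ \emph{name groups}, with $r$ players each;
\item one \emph{level group}, with $s$ players;
\item for each slot $\kappa$, a \emph{witness group} $(p,\kappa)$, with $s$ players.
\end{itemize}
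The remaining players are idle. The common strategy set contains a strategy $0$ and one strategy for each of the $2q+10$ groups. By \eqref{sizes} there are enough players, and there are at most $m$ strategies. At a profile $a$, the \emph{count} of a group is the total number of players who use that group's strategy.

Let $x_p\in\bbz^q$ be the vector of counts of the name groups of class $p$. Let $I_p$ be the minimum of $1$ and the count of the level group divided by $s$. Let $y_{p\kappa}$ be the minimum of $1$ and the count of the witness group $(p,\kappa)$ divided by $s/2$. For $v\in V_p$ put
\[\hat z_v=I_p\cdot\bigl(1-\|x_p-c(v)\|_1/s\bigr)^+,\qquad\hat\xi_{v\kappa}=y_{p\kappa}\,\hat z_v.\]
The \emph{state of the profile} $a$ is
\[z=z(a)=\Phi(\hat z,\hat\xi).\]
It depends only on the counts, and it changes by $O(1/s)$ when one player changes her strategy.

Only the $8s$ witnesses have more than one type. The type of a witness is a pair $(k,E)$, where $k\in\{1,\dots,K\}$ is her \emph{rank} and $E$ is a set of links, which we say she \emph{knows}.

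An idle player gets $0$ from the strategy $0$, and $-3$ from every other strategy. A player $i$ who belongs to a group gets
\[\begin{cases}b_i+\varphi_i&\text{if she uses the strategy of her group,}\\ b_i&\text{if she uses the strategy }0,\\ b_i-3&\text{otherwise,}\end{cases}\]
where $b_i\in[0,1]$ and $\varphi_i\in[-1,1]$ are the following functions of her type and of $z=z(a)$.
\begin{itemize}
\item For the $j$-th member of the $\ell$-th name group of class $p$, $b_i=0$ and $\varphi_i=\sum_{v\in V_p}\pm z_v$. The sign is $+$ if $j\le c(v)_\ell$, and $-$ otherwise.
\item For the $j$-th member of the level group of class $p$, $b_i=0$ and $\varphi_i=|z|_p-j/s$.
\item For a witness of type $(k,E)$ in the group $(p,\kappa)$, $\varphi_i=b_i-1/2$. Here $b_i$, her \emph{stake}, is the maximum of $\min\{1,z_v/\eta\}$ over the vertices $v\in V_p$ whose edge in slot $\kappa$ lies on the path of a link in $E$. The stake is $0$ if there is no such vertex.
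\end{itemize}
The game is anonymous and its payoffs lie in $[-3,2]$; we normalize them later. The strategy $0$ strictly dominates every strategy except that of the player's own group, which gives the last assertion of the theorem. Recall that a state has at most one nonzero coordinate in each class. Hence there is an absolute constant $C_1$ such that $b_i$ and $\varphi_i$ change by at most $C_1/s$ when any one player, including $i$, changes her strategy. The Lipschitz constant is at most $2C_1/s$.

\medskip\noindent\emph{The prior.}
An ordering $\pi$ is drawn uniformly at random. Given $\pi$, the types of the witnesses are independent. Witness $i$ has a uniformly distributed rank $k_i$, and she knows each link of $\pi$ independently with probability $1-2^{-k_i}$. She knows no other links. The ordering itself is not revealed to anybody.

Given $\pi$, the types and a profile $a$, we say that a witness in the group $(p,\kappa)$ \emph{misses} if $|z(a)|_p\ge\eta$ and the edge in slot $\kappa$ at the active vertex of $V_p$ belongs to a link of $\pi$ that she does not know. The theorem follows from three lemmas. In the last two, the mediator is arbitrary and probabilities refer to truthful reporting.

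\begin{lemma}\label{lem-equilibrium}
Suppose that the witnesses know only links of $\pi$, and let $a$ be an $\eta/4$-equilibrium. Then either the end of the route is active in $z(a)$, or more than $s/2$ witnesses miss.
\end{lemma}

\begin{lemma}\label{lem-hidden}
The end of the route is active in the state of the recommended profile with probability at most $4\cdot2^{-Ks}$.
\end{lemma}

\begin{lemma}\label{lem-lie}
A witness who misses with probability $\chi$ has a reporting strategy that raises her expected payoff by at least $\chi/2-6/K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{no-anonymous}]
Suppose that a mediator recommends an $\eta/4$-equilibrium with probability at least $\rho$. By Lemmas~\ref{lem-equilibrium} and~\ref{lem-hidden}, with probability at least $\rho/2$ more than $s/2$ of the $8s$ witnesses miss. So some witness misses with probability at least $\rho/32$. By Lemma~\ref{lem-lie} she can gain at least
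\[\rho/64-6\rho/800>\rho/200.\]
Now replace each payoff $f$ by $(f+3)/M$, where $M=\max\{5,\,30000KC_1\}$. The new payoffs lie in $[0,1]$, and by \eqref{sizes} the Lipschitz constant is at most $1/\Lambda$. The new game is $(\ep,\rho)$-manipulable for $\ep=\min\{\eta/4,\rho/200\}/M$, a number that depends only on $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-equilibrium}]
Let $z=z(a)$, and assume that at most $s/2$ witnesses miss. At $a$ every player uses either $0$ or the strategy of her own group, since any other choice loses at least $2$. Also, since $2C_1/s\le\eta/4$ for large $s$, a player uses her group's strategy if $\varphi_i>\eta/2$, and uses $0$ if $\varphi_i<-\eta/2$. Applying this to the level groups gives
\begin{equation}\label{level}
\bigl|I_p-|z|_p\bigr|\le\eta/2+1/s\le\eta.
\end{equation}
We claim that
\begin{equation}\label{readings}
\|\hat z-z\|\le2\eta\qquad\text{and}\qquad\|\hat\xi-z^\pi\|\le2\eta.
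\end{equation}
We check this in each class $p$. If $|z|_p<\eta$, then $I_p\le2\eta$ by \eqref{level}. All the coordinates of $\hat z$, $z$, $\hat\xi$ and $z^\pi$ in this class then lie in $[0,2\eta]$, and there is nothing more to prove.

Suppose that $|z|_p\ge\eta$, and let $v$ be the active vertex of $V_p$. Every member of a name group of class $p$ has $|\varphi_i|\ge\eta$, and therefore $x_p=c(v)$. Thus $\hat z_v=I_p$, and $\hat z$ vanishes on the rest of $V_p$. Now consider a slot $\kappa$. If the edge in this slot at $v$ is not on the route, then all the witnesses in the group $(p,\kappa)$ have stake $0$, so $y_{p\kappa}=0$. If it is on the route, then at least $s/2$ of them know its link and have stake $1$, so $y_{p\kappa}=1$. Together with \eqref{level}, this proves \eqref{readings}.

Since $z=\Phi(\hat z,\hat\xi)$, we obtain $\|z-\Phi(z,z^\pi)\|\le2C_0\eta<c_0$. By Lemma~\ref{lem-map} the end of the route is active.
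\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-hidden}]
Let $R$ be the number of links of $\pi$ that nobody knows. Given the ranks, $R$ is binomial with $N-1$ trials and success probability
\[\omega=\prod_i2^{-k_i}\ge2^{-8Ks}.\]
The known links divide $\bbz_N$ into $R+1$ segments, possibly singletons, one of which begins with $0$. The segments are determined by the type profile $t$. An ordering is consistent with $t$ exactly when it lists this first segment and then the other $R$ segments in some order. All consistent orderings give $t$ the same probability, namely
\[\prod_i\frac1K\,(1-2^{-k_i})^{|E_i|}\,2^{-k_i(N-1-|E_i|)}.\]
So, given $t$ and if $R\ge1$, the end of the route is uniformly distributed over $R$ different vertices.

Given $t$, the recommended profile is independent of $\pi$, and its state has at most two active vertices. The conditional probability that the end is active is therefore at most $\min\{1,2/R\}\le4/(R+1)$. Finally, given the ranks, $\bbe[1/(R+1)]\le1/(N\omega)\le2^{-Ks}$.
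\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-lie}]
Under truthful reporting, and conditional on her rank being $k$, let $U_k$ be the expected payoff of the witness and let $\chi_k$ be the probability that she misses. Consider the following strategy. If her rank is $1$ she tells the truth. If her type is $(k,E)$ with $k\ge2$, she keeps each link of $E$ independently with probability $(1-2^{1-k})/(1-2^{-k})$ and reports $(k-1,E')$, where $E'$ is the set of links kept. This requires no information beyond her own type.

Condition on her true rank being $k\ge2$. Given $\pi$, each link of $\pi$ belongs to $E'$ independently with probability $1-2^{1-k}$. So the joint distribution of $\pi$, the reports and the recommended profile $a$ is the same as when she has rank $k-1$ and is truthful. In particular, her payoff \emph{evaluated at the reported type} has expectation $U_{k-1}$, and the reported type misses with probability $\chi_{k-1}$.

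Her true payoff exceeds the payoff of the reported type by at least the difference between the two stakes, which is nonnegative because $E'\subseteq E$. Now condition also on $\pi$, on all the reports and on $a$. The mediator sees only the reports, so each link of $\pi$ outside $E'$ belongs to $E$ with conditional probability
\[\frac{2^{1-k}-2^{-k}}{2^{1-k}}=\frac12.\]
If the reported type misses, its stake is $0$: only one vertex of her class is active, and the relevant edge belongs to only one link of $\pi$. With probability $1/2$ this link is in $E$, and then her true stake is $1$. Her expected payoff with true rank $k$ is therefore at least $U_{k-1}+\chi_{k-1}/2$.

Averaging over the ranks and subtracting the truthful payoff, we find that she gains at least
\[\frac1K\Bigl(U_1-U_K+\frac12\sum_{k=1}^{K-1}\chi_k\Bigr)\ge\frac\chi2-\frac{5+1/2}K.\qedhere\]
\end{proof}

\section{Games with two strategies}\label{sec-two}

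An anonymous game with as many strategies as players can encode the identities of the players. This is how the general theorem follows from the anonymous one.

\begin{proof}[Proof of Theorem~\ref{no}]
Let $(G,P)$ be given by Theorem~\ref{no-anonymous} with $m=n$, and let $G'$ be obtained by leaving each player only her two distinguished strategies. Since $\Lambda(n,n)\ge n$, the game $G'$ belongs to $L(n,2,1/n)$. A mediator for $G'$ is also a mediator for $G$, and it is $\ep$-truthful in one game exactly when it is $\ep$-truthful in the other. The deleted strategies are dominated, so every $\ep$-equilibrium of $G'(t)$ is an $\ep$-equilibrium of $G(t)$. Hence $(G',P)$ is $(\ep,\rho)$-manipulable.
\end{proof}

A deterministic mediator that satisfies the second condition of Definition~\ref{def-nash} automatically satisfies the first: take $t_i'=t_i$ and let $\psi$ be constant. This rules out the deterministic mediators suggested in \cite{CKRW}, with no separate requirement on what they recommend.

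\begin{corollary}
There is $\ep>0$ such that, for all sufficiently large $n$, some game in $L(n,2,1/n)$ has no deterministic mediator under which truthful reporting and obedience form an ex-post $\ep$-equilibrium.
\end{corollary}

\begin{remark}
Nothing is gained by selecting mixed equilibria. Suppose that a mediator chooses, possibly at random, a mixed Nash equilibrium of $G(t)$ and recommends its realization. For games in $L(n,2,1/n)$, the self-purification estimate of \cite{Azr-Shm} shows that the realization fails to be an $\ep$-equilibrium with probability at most $4ne^{-\ep^2n/8}$. In the games of Theorem~\ref{no} with $\rho=1/2$ and $n$ large, such a mediator is therefore not $\ep$-truthful.
\end{remark}

\section{Pre-play communication}\label{sec-communication}

A \emph{communication extension} of $(G,P)$ is a finite extensive game of the following kind. Types are drawn from $P$ and each player learns her own. The players then exchange payoff-irrelevant messages, in public or in private, possibly through devices that randomize. Finally they choose strategies in $G$. The rules of the extension do not depend on the types. The revelation principle \cite{Mye,For} turns Theorem~\ref{no} into a statement about all such extensions.

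\begin{corollary}\label{cor-communication}
For every $\rho>0$ there is $\ep>0$ such that, for all sufficiently large $n$, there are a game $G\in L(n,2,1/n)$ and a prior with the following property. In every ex-ante $\ep$-equilibrium, pure or mixed, of every communication extension, the strategies finally chosen form an $\ep$-equilibrium of $G(t)$ with probability less than $\rho$.
\end{corollary}
\begin{proof}
Take the game of Theorem~\ref{no}. Given an equilibrium of an extension, let $\mu(t)$ be the distribution of the final strategies when the types are $t$. A player can draw a type from $\sigma(t_i)$ and behave throughout as that type would. Since this deviation gains at most $\ep$, the mediator $\mu$ is $\ep$-truthful.
\end{proof}

With independent types and a Lipschitz constant of order $1/n$, every equilibrium is asymptotically hindsight stable without any communication \cite{Deb-Kal}. Our types are independent conditional on a hidden state, the ordering $\pi$, and the conclusion is reversed: no equilibrium is hindsight stable, however the players communicate. By Theorem~\ref{no-anonymous} the same happens in anonymous games with $13$ strategies and a Lipschitz constant of order $1/\log n$.

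The constants in these results are far from optimal, and the type sets in our examples are very large. We have not determined the threshold for anonymous games with fewer than $13$ strategies. For those games Theorem~\ref{yes-anonymous} shows that $\delta=o(1/\log n)$ is sufficient, but we do not know whether it is necessary.

\appendix
\section{A map whose fixed points lie at the end of the route}\label{sec-map}

We prove Lemma~\ref{lem-map}. The map pushes weak states backward along the route, strengthens states of intermediate size, and pushes states of full size forward.

Given an array $\xi$, define three vectors in $[0,2]^V$:
\begin{itemize}
\item $\xi^+_u$ is the sum of $\xi_{v\kappa}$ over the pairs $(v,\kappa)$ where $\kappa$ is an outgoing slot whose edge leads from $v$ to $u$;
\item $\xi^-_u$ is the sum of $\xi_{v\kappa}$ over the pairs $(v,\kappa)$ where $\kappa$ is an incoming slot whose edge leads from $u$ to $v$;
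\item $\xi^0_u$ is the sum of $\xi_{u\kappa}$ over the two outgoing slots.
\end{itemize}
Write $\clip(x)=\min\{1,\max\{0,x\}\}$, and let $e_o$ be the unit vector at the origin. For $z\in[0,1]^V$ put
\begin{align*}
\tau&=\max\{|z|_0,|z|_1\}-8\Bigl(\min\{|z|_0,|z|_1\}-\max_v\min\{z_v,\xi^+_v\}\Bigr),\\
\alpha^-&=\clip(3-4\tau),\qquad\alpha^+=\clip(4\tau-3),\\
w&=\alpha^-(\xi^-+z_oe_o)+(1-\alpha^--\alpha^+)\,\xi^0+\alpha^+\xi^++(1/2-\tau)^+e_o.
\end{align*}
The vector $w$ is nonnegative. For $v\in V_p$, call $w_v-\max\{w_u:u\in V_p,\ u\ne v\}$ the \emph{margin} of $v$, and define
\[\Phi(z,\xi)_v=\clip\bigl(16\cdot\text{(margin of $v$)}-1\bigr).\]
At most one vertex in each class has a positive margin, so $\Phi(z,\xi)$ is a state. Each coordinate is obtained by a bounded number of sums, products, maxima and minima of bounded quantities. Hence $\Phi$ is Lipschitz with an absolute constant $C_0$. Note that
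\begin{equation}\label{margin}
\Phi_v=0\ \text{ if }w_v\le1/16,\qquad\Phi_v=1\ \text{ if the margin of $v$ is at least }1/8.
\end{equation}

Fix an ordering $\pi$, and let $z$ be a state in which the end is not active. We first show that $z\ne\Phi(z,z^\pi)$. Suppose that equality holds, and let $\xi=z^\pi$. The vector $w$ vanishes off the route, so all the active vertices are on the route. Therefore $\xi^0=z$. The vector $Sz:=\xi^+$ is $z$ shifted one vertex forward along the route. The vector $Bz:=\xi^-+z_oe_o$ is $z$ shifted one vertex backward, with the mass at the origin staying in place. Neither shift loses mass. Also, $\tau=\|z\|$ unless there are two active vertices that are not consecutive on the route. In that case $\tau$ is the larger of their values minus eight times the smaller.

\smallskip\noindent\emph{Case 1: $\tau\le1/2$.}
Here $w=Bz+(1/2-\tau)e_o$. If some vertex other than $o$ is active, then $w$ vanishes at the last active vertex of the route, contrary to \eqref{margin}. So $z=z_oe_o$ and $\tau=z_o$, which gives $w=e_o/2$. Then $z=\Phi(z,\xi)=e_o$ and $\tau=1$, a contradiction.

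\smallskip\noindent\emph{Case 2: $\tau>1/2$.}
Here $\|z\|>1/2$, and $w=(1-\lambda)z+\lambda Qz$ for some $\lambda\in[0,1]$ and $Q\in\{S,B\}$. Suppose that there are two active vertices that are not consecutive, and let $v$ be one with the smaller value. From $\tau>1/2$ we get $z_v<1/16$. No mass is shifted to $v$ from the other active vertex, so $w_v\le z_v$, contrary to \eqref{margin}. Hence there is either a single active vertex or a pair of consecutive ones, and $\tau=\|z\|$.

We claim that some vertex has margin at least $1/8$. Suppose first that there is a single active vertex, or that $Q=B$ and the origin is active. Then $w$ is supported on two consecutive vertices, which lie in different classes. Its total mass exceeds $1/2$, and the claim follows. Otherwise let $a$ be the value at the active vertex that $Q$ shifts onto the other one, and let $b$ be the value at the other one. Then $w$ is supported on three consecutive vertices, where it takes the values
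\[w_1=(1-\lambda)a,\qquad w_2=\lambda a+(1-\lambda)b,\qquad w_3=\lambda b.\]
The largest of these exceeds $1/4$, since $w_1+w_2\ge a$ and $w_2+w_3\ge b$. The middle vertex is the only one of the three in its class, so the claim holds if $w_2\ge1/8$. If $w_2<1/8$, then $\max\{w_1,w_3\}>1/4$. On the other hand $w_2\ge2\sqrt{w_1w_3}$, by the inequality of arithmetic and geometric means, so $\min\{w_1,w_3\}<1/16$. One of the two outer vertices then has margin greater than $3/16$, which proves the claim.

By \eqref{margin} it follows that $\|z\|=1$. Thus $\tau=1$ and $w=Sz$. But $Sz$ vanishes at the first active vertex of the route, again contrary to \eqref{margin}.

\smallskip
It remains to obtain a uniform bound. Every state in which the end is not active is supported on a pair $u\in V_0$, $v\in V_1$ of vertices different from the end. For such a pair, $\|z-\Phi(z,z^\pi)\|$ is a continuous function of $(z_u,z_v)\in[0,1]^2$. We have shown that it is positive, so it has a positive minimum. All the vectors in the definition of $\Phi(z,z^\pi)$ vanish outside the set consisting of $o$, $u$, $v$ and the neighbors of $u$ and $v$ on the route. The function is determined by the pattern of this set: which of these at most seven vertices coincide, which classes they belong to, and which of them are joined by edges of the route. The number of patterns is bounded independently of $N$ and $\pi$. We take $c_0$ to be the smallest of the corresponding minima. \qed

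\end{document}
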